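# Crossover from Partial to Complete Synchronization of Random Linear Maps

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider two random linear maps that share the same noise and whose parameters differ by a small amount $\delta$. Simulations by Lipowski, Bena, Droz, and Ferreira suggested that at zero Lyapunov exponent the synchronization error is of order $1/\ln(1/\delta)$. We prove this for every noninteger rational slope, including their slope $3/2$, and for almost every real slope. For the rational slopes we determine the order of the error in a whole neighbourhood of the transition, and we find the exact limiting distribution of the logarithm of the distance. For identical maps the error grows linearly above the transition. We also show that the proportionality to $\delta$, suggested at one point below the transition, fails by at least a logarithmic factor.

## I. INTRODUCTION

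Two chaotic systems exposed to the same noise can end up on the same trajectory [1,2]. For identical systems, such complete synchronization is expected when the Lyapunov exponent is negative. A mismatch of parameters leaves only partial synchronization, and it is natural to ask how fast the residual error disappears with the mismatch $\delta$.

Lipowski, Bena, Droz, and Ferreira [3] examined this question for a random map with slopes $3/2$ and $2/3$. Their simulations placed the transition at the zero of the Lyapunov exponent and suggested that the error there is proportional to $1/\ln(1/\delta)$. They left the origin of this law as an open problem.

A heuristic picture is known from work on trajectory separation and on-off intermittency [4,5]. The logarithm of the distance is treated as a diffusion between two reflecting walls, set by the mismatch and by the size of the system. This picture predicts the form of the laws obtained below, but it assumes the walls. The expanding map of Ref. [3] is discontinuous, so it can separate arbitrarily close points in one step. It is also noninvertible, so it can bring distant points arbitrarily close. In other models, simulations show that discontinuities can shift the transition [6] or make it abrupt [7].

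Rigorous results on the transition concern mostly identical systems, beginning with stochastic flows [8]. The closest work is that of Homburg and Kalle [9], who established synchronization, intermittency, and divergence for random linear maps with integer expansion and contraction factors. For multiplicatively dependent factors they also found explicit two-point stationary measures. Related results hold for smooth circle maps with absolutely continuous noise [10] and for Blaschke products [11]. These works cover neither a mismatch nor the slope $3/2$. Inverse logarithmic laws have been proved for critical products of random matrices [12], where the underlying maps are continuous and monotone.

Here we derive the crossover for the maps of Ref. [3] without a diffusion approximation. An arithmetic argument shows that close trajectories rarely straddle the discontinuity. A counting argument shows that the mismatch nevertheless forces them to do so at a definite rate. Together these arguments fix the order of the error, and they also lead to the limiting distribution of the distance.

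## II. RANDOM 3-MAPS

Fix $a>1$. The point $x_n\in[0,1)$ is iterated with the maps

$$f_0(x)=ax\ \mathrm{mod}\ 1,\qquad f_1(x)=\frac xa,\qquad f_2(x)=\frac xa+1-\frac1a,\tag{1}$$

chosen independently with probabilities $p$, $q/2$, $q/2$, where $q=1-p$. The point $x_n'$ follows the same sequence of indices, with

$$f_0'(x)=a'x\ \mathrm{mod}\ 1,\qquad f_1'(x)=\frac x{a'},\qquad f_2'(x)=\frac x{a'}+1-\frac1{a'}-\beta\delta\tag{2}$$

and $a'=a+\alpha\delta$. The numbers $\alpha$ and $\beta\ge0$ are fixed, with $\alpha\ne a\beta$. Cases (A) and (B) of Ref. [3] correspond to $a=3/2$ with $(\alpha,\beta)=(1,0)$ and $(0,1)$, respectively.

We describe step $n$ by a *sign* and a *digit*. The sign is $\sigma_n=+1$ for an expansion and $\sigma_n=-1$ for a contraction. The independent fair digit $\xi_n\in\{0,1\}$ selects the contraction $f_{1+\xi_n}$. The *level* $S_n=S_0+\sigma_1+\dots+\sigma_n$ performs a random walk, with $S_0=0$ unless stated otherwise. The Lyapunov exponent $\lambda$ and the Kesten exponent $\kappa$ [13] are given by

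$$\lambda=(p-q)\ln a,\qquad r\equiv q/p=a^{\kappa}.\tag{3}$$

Let $d_n=x_n'-x_n$, and let $\langle\cdot\rangle$ denote the mean over the noise. The synchronization error $w$ is any limit point of $N^{-1}\sum_{n<N}\langle|d_n|\rangle$. It equals $\lim_n\langle|d_n|\rangle$ whenever that limit exists. Other steady-state averages are understood in the same way.

Positive constants $c,C$ may change from line to line. They depend on $a,\alpha,\beta$ and on the range allowed for $\kappa$, but not on $\delta$ or the initial points. "Rational" will always mean rational and noninteger. "Generic" refers to a set of slopes of full Lebesgue measure, defined in Sec. III. We shall prove four statements.

**(a) Crossover.** For rational $a$ there are $\kappa_0,\delta_0>0$ such that, for $|\kappa|\le\kappa_0$, $0<\delta\le\delta_0$, and all initial points,

$$c\,\Phi\le w\le C\,\Phi,\qquad \Phi=\frac{\kappa}{\delta^{-\kappa}-1}.\tag{4}$$

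At $p=1/2$ this means $\Phi=1/\ln(1/\delta)$. For generic $a$, Eq. (4) holds in the part $\kappa\ln(1/\delta)\le1$ of such a region. The lower bound holds for every real $a>1$ and any bounded range of $\kappa$.

**(b) Complete synchronization.** Let $\delta=0$ and let $a$ be rational or generic. For $p<1/2$ and all initial points, $a^{-S_n}d_n$ is almost surely eventually constant, so $d_n\to0$ exponentially. For $p=1/2$ one has $w=0$. For $p>1/2$ and almost every $d_0$,

$$c\,(p-1/2)\le w\le C\,(p-1/2).\tag{5}$$

**(c) Probability distribution.** Let $a$ be rational, and let $\delta\to0$ with $\kappa\ln(1/\delta)\to\theta\in\mathbb R$. For $0<z<1$ the steady-state probability satisfies

$$P(|d|\ge\delta^{z})\to F(z)=\frac{e^{\theta z}-1}{e^{\theta}-1}.\tag{6}$$

In particular, at $p=1/2$ the ratio $\ln|d|/\ln\delta$ becomes uniform on $[0,1]$.

**(d) Logarithmic correction.** For any $a>1$, $\kappa=1$, and small $\delta$,

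$$w\ge c\,\delta\ln(1/\delta).\tag{7}$$

The point $a=3/2$, $p=0.4$, where the data of Ref. [3] suggested $w\propto\delta$, has exactly $\kappa=1$.

All the derivations start from the difference of Eqs. (1) and (2),

$$d_n=a^{\sigma_n}d_{n-1}+g_n-W_n.\tag{8}$$

At an expansion, $g_n=\alpha\delta x_{n-1}'$ and $W_n=\lfloor a'x_{n-1}'\rfloor-\lfloor ax_{n-1}\rfloor$. At a contraction, $g_n=(1/a'-1/a)(x_{n-1}'-\xi_n)-\beta\delta\xi_n$ and $W_n=0$. For small $\delta$ we have $|W_n|\le a+1$ and $|g_n|\le\Gamma\delta\le1/2$, where $\Gamma=1+|\alpha|+\beta$.

If a contraction at step $n$ is followed by an expansion, substitution gives

$$a g_n+g_{n+1}=\chi\,\xi_n,\qquad \chi=(\alpha-a'\beta)\delta,\qquad c\delta\le|\chi|\le C\delta.\tag{9}$$

We call a step with $W_n\ne0$ a *slip*. By Eq. (8), a slip implies

$$a|d_{n-1}|+|d_n|\ge1/2.\tag{10}$$

Thus $w$ is at least a constant times the frequency of slips.

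We shall often cut time into stretches ended by stopping times. For fixed parameters, their durations will have uniformly bounded conditional second moments. Suppose that, whatever the past, the mean sum of a bounded observable over a stretch is at most $A$ times the mean duration. The strong law for martingales then bounds its long-time averages by $A$, and hence also its steady-state average. The same holds for lower bounds.

## III. RANDOM WALK AND THE DISCONTINUITY

Put $h(j)=1+r+\dots+r^{j-1}$. We use three standard properties of the walk [14].

(i) Starting from $j$, it reaches $H>j$ before $0$ with probability $h(j)/h(H)$.

(ii) Starting from $1$ and stopped at $0$, it visits each level at most twice on average. If $p<1/2$, it stops after $1/(q-p)$ steps on average, and the unstopped walk visits each level at most $1/(q-p)$ times on average.

(iii) The exit time $\tau_m$ from $(-m,m)$ has mean at most $4m^2$ from any starting point. Hence $P(\tau_m>\ell)\le2^{1-\ell/(8m^2)}$.

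Our first task is to show that $x_n$ is unlikely to lie in any given small interval. The difficulty is that the integers removed by the operation mod 1 depend on the digits and might cancel their randomness. We therefore look for digits that cannot be cancelled, in the spirit of Garsia's separation argument for Bernoulli convolutions [15].

Call a sequence of signs $\sigma=(\sigma_1,\dots,\sigma_\ell)$ an *$m$-window* if $|S_0-S_\ell|=m$ and $|S_t-S_\ell|<m$ for $1\le t\le\ell$. Read backwards, the windows are the paths of a walk stopped at $\tau_m$, so their probabilities $P(\sigma)$ sum to one. A window is *falling* if $S_0>S_\ell$, that is, if it begins with a contraction, and *rising* otherwise. It is *short* if $\ell\le m^3$.

A contraction at step $t$ of a window is *pinned* if all later levels in the window are $\le S_t$, or if they are all $>S_t$. Let $N(\sigma)$ be the number of pinned steps.

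For a fixed window and fixed $x_0$,

$$x_\ell=a^{S_\ell-S_0}x_0+X,\qquad X=\sum_{t=1}^{\ell}a^{S_\ell-S_t}e_t.\tag{11}$$

Here $e_t=\xi_t(1-1/a)$ at contractions and $e_t=-\lfloor ax_{t-1}\rfloor$ at expansions. About the latter we use only that they are integers in $[-a-1,0]$ determined by the earlier digits.

Take two digit sequences whose first difference among the contractions occurs at a pinned step $t$. Their sums $X$ and $\tilde X$ satisfy

$$a^{S_t-S_\ell}(X-\tilde X)=\pm\left(1-\frac1a\right)+\sum_{t'>t}a^{S_t-S_{t'}}(e_{t'}-\tilde e_{t'}).\tag{12}$$

For the first kind of pinned step, every later contraction has $S_{t'}\le S_t-1$, so the last sum is an integer polynomial in $a$. For the second kind, it is an integer polynomial in $1/a$ without constant term. In both cases the right-hand side is a nonzero Laurent polynomial.

Let $a=u/v$ with coprime $u>v\ge2$, so that $1-1/a=(u-v)/u$. A sum of the first kind has a power of $v$ as its denominator. A sum of the second kind is a multiple of $v$ divided by a power of $u$. Neither can equal $\pm(u-v)/u$, so $X\ne\tilde X$. Since $(uv)^mX$ is an integer,

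$$|X-\tilde X|\ge\varepsilon_m\equiv(uv)^{-m}.$$

For real $a$, large $m$, and a short window, $X-\tilde X=a^{-m}Q(a)$. Here $Q$ is a nonzero integer polynomial of degree below $2m$, with coefficients bounded by $m^4$. We call $a$ *generic* if, for all large $m$, every such polynomial satisfies $a^{-m}|Q(a)|\ge e^{-m^3}$. For generic slopes we set $\varepsilon_m=e^{-m^3}$.

A violation at large $m$ puts $a$ within $e^{-m^2/4}$ of a root of one of these polynomials. There are only $e^{O(m\ln m)}$ roots, so almost every $a$ is generic by the Borel–Cantelli lemma.

Now let $I$ be an interval shorter than $\varepsilon_m$, and reveal the digits of a short window in order. At each pinned step, at most one value of the digit has a continuation with $X\in I$. Therefore, for large $m$,

$$P(X\in I\mid\sigma)\le\mu(\sigma),\tag{13}$$

where $\mu=2^{-N(\sigma)}$ for short windows and $\mu=1$ for the others.

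A falling window has $N\ge m$, because the step after the last visit to each of the levels $S_\ell+1,\dots,S_\ell+m$ is pinned.

To treat rising windows, read the signs backwards. Whenever one of the levels $S_\ell,\dots,S_\ell-m+1$ is reached for the first time, the next sign read is a contraction with probability $q$, independently of those already read. Such a contraction is pinned. Rising windows thus contribute at most $(1-q/2)^m$ to $\sum P(\sigma)2^{-N(\sigma)}$.

Adding the long windows by (iii), and using the Cauchy–Schwarz inequality with $\mu^2\le\mu$, we obtain for $q\ge1/4$

$$\sum_{\sigma}P(\sigma)\,(1+\ell)\,\mu(\sigma)\le Ce^{-cm}.\tag{14}$$

## IV. UPPER BOUND ON THE ERROR

In this section $\kappa\le1/2$, $q\ge1/4$, and $\kappa_+=\max(\kappa,0)$. Put $\bar\delta=\Gamma\delta$. If $\delta=0$, take $\kappa\le0$ and let $\bar\delta$ be any small positive number. Starting from an arbitrary pair of points, define

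$$R_0=1,\qquad R_n=a^{\sigma_n}R_{n-1}+\bar\delta.\tag{15}$$

Let $T_0$ be the first time with $R_n>1$, and let $T$ be the earlier of $T_0$ and the first slip. We call this stretch a *trial*. When it ends, we reset $R$ to $1$ and begin another. We shall show that a trial accumulates a bounded error on average, while its mean duration is at least $c/\Phi$.

By Eq. (8), $|d_n|\le R_n$ for $n<T$. If the trial ends with a slip, an integer lies between $ax_{T-1}$ and $a'x_{T-1}'$. Writing $\|x\|$ for the distance to the nearest integer, we then have

$$\|x_T\|\le R_T.\tag{16}$$

Whenever $R_n>a^{-k}$, follow the walk until it has moved by $\pm k$. This takes at most $4k^2$ steps on average. With probability $1/(1+r^k)$ the move is upward, and then $R$ has exceeded $1$. Hence, from any starting value,

$$\big\langle\#\{n<T_0:R_n>a^{-k}\}\big\rangle\le G(k)\equiv8k^2a^{\kappa_+k}.\tag{17}$$

The mean error accumulated in a trial is therefore at most $\sum_{k\ge1}a^{1-k}G(k)\le C$.

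To bound the duration, condition on the first $K$ steps being contractions, and denote the resulting mean by $\langle\cdot\rangle_K$. The large integer $K$ will be fixed below, and we assume $\bar\delta\le a^{-2K}$. Let $P_k$ be the conditional probability that the trial ends with a slip and $a^{-k-1}<R_T\le a^{-k}$.

For large $k$, let $m=m(k)$ be the largest integer with $\varepsilon_m>a^{-k}$. Then $m\le k$, while $m\ge ck$ for rational slopes and $m\ge ck^{1/3}$ for generic ones.

Suppose the slip occurs at time $n$. Since $a^{S_n}\le R_n\le a^{-k}$, the steps $s+1,\dots,n$ form an $m$-window for a unique $s\ge0$. Given all the signs and the digits up to $s$, Eqs. (13) and (16) bound the probability of this slip by $2\mu(\sigma)$. There are two cases.

*Case $s\ge K$.* Since $R_s\ge\bar\delta$, a window of length $\ell$ gives $R_n\le a^m(1+\ell)R_s$. Thus $s<T_0$ and $R_s>a^{-2k-1}/(1+\ell)$. By Eq. (17), the mean number of such times $s$ is at most $Ck^2a^{2\kappa_+k}(1+\ell)$. The signs after $s$ are independent of the past, so Eq. (14) bounds the total contribution by $Ck^2a^{2\kappa_+k}e^{-cm}$.

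*Case $s<K$.* The window is falling and $K-s<2m$. Between times $K$ and $n$ the walk stays at distance less than $2m$ from $-K$. Short windows therefore contribute at most $2^{1-m}\langle\tau_{2m}\rangle$, and long ones at most $2\langle(\tau_{2m}+2m-m^3)_+\rangle$. By (iii), both terms are at most $Ce^{-cm}$.

Altogether, with constants independent of $K$,

$$P_k\le Ck^2a^{2\kappa_+k}e^{-cm(k)}.\tag{18}$$

For rational $a$ this decays exponentially if $\kappa_+$ is small. For generic $a$, only $a^{-k}\ge\bar\delta$ can occur, so the restriction $\kappa\ln(1/\delta)\le1$ gives $a^{\kappa_+k}\le e$. In both cases

$$\big\langle \mathbf 1_{T<T_0}\ln(1/R_T)\big\rangle_K\le\ln a\sum_{k\ge0}(k+1)P_k\le C_1,\tag{19}$$

where $C_1$ does not depend on $K$.

We convert this estimate into a bound on $T$ using the exit-time function of the drift–diffusion picture,

$$V(R)=\int_{\bar\delta}^{R}\psi(y)\frac{dy}{y},\qquad \psi(y)=\int_0^{\ln(y/\bar\delta)}e^{\kappa t}\,dt.\tag{20}$$

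For $\kappa\ne0$ one has $V=[\psi(R)-\ln(R/\bar\delta)]/\kappa$. Since $pa^\kappa+qa^{-\kappa}=1$ and $q-p=\tanh(\frac12\kappa\ln a)$,

$$pV(aR)+qV(R/a)-V(R)=\frac{(q-p)\ln a}{\kappa}\le\frac12\ln^2a.$$

The bound extends to $\kappa=0$ by continuity. Moreover $\psi(y)\le y/\bar\delta$, so adding $\bar\delta$ to the argument increases $V$ by at most $1$. Optional stopping gives

$$\left(1+\tfrac12\ln^2a\right)\langle T\rangle_K\ge\langle V(R_T)\rangle_K-V(R_K).\tag{21}$$

As $\psi$ is increasing, Eq. (19) implies $\langle V(R_T)\rangle_K\ge V(1)-C_1\psi(1)$. For large $K$ we have $a^{-K}\le R_K\le2a^{-K}$, and hence

$$V(1)-V(R_K)\ge\psi(a^{-K})\,(K\ln a-\ln2).$$

Fix $K$ so that also $K\ln a-\ln2\ge3(C_1+1)$, and then take $\kappa_0$ so small that $a^{\kappa_0K}\le2$. Since $\bar\delta\le a^{-2K}$, a shift of the variable $t$ in Eq. (20) gives

$$\psi(1)\le(1+a^{\kappa K})\,\psi(a^{-K})\le3\psi(a^{-K}).$$

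The right-hand side of Eq. (21) is thus at least $\psi(1)$. The conditioning has probability $q^K$, so

$$\langle T\rangle\ge c\,\psi(1)=c\,\frac{\bar\delta^{-\kappa}-1}{\kappa}.\tag{22}$$

For $\bar\delta=\Gamma\delta$ this is at least $c/\Phi$, which proves the upper bound in Eq. (4).

## V. LOWER BOUND ON THE ERROR

When the walk climbs, the terms $g_n$ in Eq. (8) are amplified, yet $|d_n|$ remains below $1$. The slips must cancel them, and a small number of slips cannot cancel many different outcomes. This is the counting idea behind the data-rate theorems of control theory [16]. In this section $a>1$ is arbitrary and $\kappa$ is bounded.

Put

$$L=\lceil\log_a(1/\delta)\rceil\ge2,\qquad M=\min(L,\lceil1/\kappa_+\rceil),\qquad H=L+M,$$

with $M=L$ when $\kappa\le0$. A *cycle* starts from arbitrary points, with the level relabelled as $S_0=1$. It ends at the first time $\tau$ when the level is $0$ or $H$. It is *successful* if $S_\tau=H$, which has probability $1/h(H)$.

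With the weights $\omega_j=h(H)/h(j)\ge1$, we have

$$\langle\tau\rangle\le CM,\qquad h(H)\le\frac C\Phi,\qquad \sum_{j=1}^{H}e^{-t\omega_j}\le CMe^{-t}\quad(t\ge1).\tag{23}$$

Indeed, if $M=L$, the first and third bounds follow from (ii) and $H=2M$. If $M<L$, they follow from $M\ge1/\kappa$, $\langle\tau\rangle\le1/(q-p)$, and $\omega_j\ge r^{H-j}\ge1+(H-j)\kappa\ln a$. For the second bound, use $h(H)\le(1+r^M)h(L)$ and $r^M\le C$, and compare $h(L)$ with $1/\Phi=\int_0^{\ln(1/\delta)}e^{\kappa t}dt$.

Let $U_j$ be the sum of $W_n$ over the steps of the cycle with $S_n=j$. In a successful cycle, summing Eq. (8) gives

$$\Big|\frac{d_0}{a}+\Xi-\sum_{j=1}^{H}U_ja^{-j}\Big|=a^{-H}|d_\tau|,\qquad \Xi=\sum_{n=1}^{\tau}a^{-S_n}g_n.\tag{24}$$

Since $a^{-H}\le\delta a^{-M}$, each integer vector $U$ confines $\Xi$ to an interval of length $2\delta a^{-M}$. We now show that each such interval has small probability.

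Condition on success, and let $t_j$ be the last visit to level $j$. The path consists of loops $\Lambda_1,\dots,\Lambda_{H-1}$, each followed by one upward step. The loop $\Lambda_j$ starts and ends at level $j$, stays in $[j,H-1]$, and finishes at time $t_j$.

The probability of the path factorizes, so the loops are independent, with weights $(pq)^{|\Lambda|/2}\le2^{-|\Lambda|}$. Property (ii) for the symmetric walk shows that each normalizing sum lies in $[1,2]$. It also shows that a loop visits any level at most four times on average: cut the loop at the visit and reverse its second part. Consequently,

$$B_j=\sum_{t_j<n\le\tau}a^{\,j-S_n}\qquad\text{satisfies}\qquad\langle B_j\rangle\le\frac{4a}{(a-1)^2}\equiv\frac B2.$$

Choose a fixed integer $J$ with $J|\chi|/a>2\delta(\Gamma B+1)$. Call a level $j\le M$ *good* if $\Lambda_j=(+-)^J$ and $B_j\le B$. These two conditions are independent, so the level is good with probability at least $(pq)^J/4\ge2\gamma$, for a constant $\gamma>0$. It follows that, with probability at least $\gamma$, there are at least $\gamma M$ good levels.

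A good loop, together with the next upward step, contains $J$ contraction–expansion pairs. By Eq. (9), each pair contributes $a^{-j-1}\chi\xi_n$ to $\Xi$. All later steps together contribute at most $\Gamma B\delta a^{-j}$ in absolute value.

Consider two digit sequences that agree before these pairs, one with all $J$ digits equal to $0$ and the other with all equal to $1$. By the choice of $J$, their values of $\Xi$ differ by more than $2\delta a^{-j}$. Thus every good level excludes at least one of its $2^J$ digit patterns. For any signs with at least $\gamma M$ good levels, and any interval $I$ of length $2\delta a^{-M}$,

$$P(\Xi\in I\mid\text{signs})\le(1-2^{-J})^{\gamma M}\equiv e^{-c_1M}.\tag{25}$$

On the other hand, the number of integer vectors with $\sum_j\omega_j|U_j|\le\eta M$ is at most

$$e^{t\eta M}\prod_j\sum_{i\in\mathbb Z}e^{-t\omega_j|i|}\le\exp\Big(t\eta M+4\sum_je^{-t\omega_j}\Big),\qquad t\ge1.\tag{26}$$

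By Eq. (23), this is at most $e^{c_1M/2}$ if we fix $t$ large and then $\eta$ small. A successful cycle therefore has $\sum_j\omega_j|U_j|>\eta M$ with probability at least $\gamma(1-e^{-c_1/2})$.

Given the history up to a slip at level $j$, the probability of success is exactly $1/\omega_j$. Hence

$$\langle\text{number of slips in a cycle}\rangle=\Big\langle\mathbf 1_{\rm success}\sum_{\text{slips }n}\omega_{S_n}\Big\rangle\ge\frac{cM}{h(H)}.$$

By Eq. (23), slips have frequency at least $c\Phi$. With Eq. (10), this completes the proof of (a).

To obtain (d), let $\kappa=1$ and use cycles of any height $H\ge3$ with $\delta a^{H-1}\le1/(2a+2)$. Their mean duration is bounded, and they succeed with probability at least $ca^{-H}$.

Given success, level $1$ is good with probability at least $2\gamma$. In that case $|d_0/a+\Xi|>\delta/a$ with probability at least $2^{-J}$. Then either there is a slip, or Eq. (24) gives $|d_\tau|>\delta a^{H-1}$. By Eq. (10), in both cases $|d_n|\ge\delta a^{H-1}$ at some time of the cycle.

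The event $|d_n|\ge y$ thus has frequency at least $c\delta/y$ for $a^2\delta\le y\le c$. Integration over $y$ gives Eq. (7).

## VI. COMPLETE SYNCHRONIZATION

We now set $\delta=0$ and prove (b).

For $p<1/2$, repeat the derivation of Eq. (18) with $R_n=a^{S_n}$ and without stopping at $T_0$. The possible starting times $s\ge K$ of a window are now visits to the levels $-k\pm m$. Their mean number is at most $2/(q-p)$. Given $K$ initial contractions, the first slip therefore occurs at level $-k$ with probability at most $Ce^{-cm(k)}$.

With probability $1-1/r$, the walk never rises above $-K$ after time $K$. For large $K$ this exceeds $\sum_{k\ge K}Ce^{-cm(k)}$. The probability of never slipping is thus bounded below, uniformly in the initial points. Restarting after each slip shows that there are almost surely finitely many slips. After the last one, $a^{-S_n}d_n$ is constant.

For $-\kappa_0\le\kappa\le0$, let $\bar\delta\to0$ in Eq. (22). This gives $w\le C|\kappa|$, and in particular $w=0$ at $p=1/2$. Since $w\le1$, the upper bound in Eq. (5) follows for all $p>1/2$.

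For the lower bound, note that for $p>1/2$ the walk is almost surely bounded below. At its first visit to a large level $H$, Eq. (8) gives

$$\Big|d_0-\sum_{|j|\le H}U_ja^{-j}\Big|\le a^{-H}.$$

By Eq. (26) with unit weights, at most $a^{H/2}$ vectors have $\sum_j|U_j|\le\eta H$, provided $\eta=\eta(a)$ is small. They account for a set of values of $d_0$ of measure at most $2a^{-H/2}$. By the Borel–Cantelli lemma, almost every $d_0$ requires at least $cH$ slips for all large $H$. The time needed to reach $H$ is asymptotic to $H/(p-q)$, so slips have frequency at least $c(p-q)$. Equation (10) completes the proof.

## VII. PROBABILITY DISTRIBUTION

Let $a=u/v$ and $\kappa\ln(1/\delta)\to\theta$, and keep $L=\lceil\log_a(1/\delta)\rceil$. We first note that, for fixed $0<\eta<1$, small $\delta$, and $n\ge L^3$,

$$P(\|x_n\|\le\delta^\eta)+P(\|x_n'\|\le\delta^\eta)\le C\delta^{c\eta}.\tag{27}$$

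For $x_n$, apply Eqs. (13) and (14) to the window ending at time $n$, with $m=\lfloor\eta\ln(1/\delta)/(3\ln uv)\rfloor$. For $x_n'$, Eq. (11) holds with the integers $-\lfloor a'x_{t-1}'\rfloor$, up to an error of at most $\Gamma\delta m^3a^m$ in a short window. Both this error and $\delta^\eta$ are $o(\varepsilon_m)$, so the same argument applies.

*Upper estimate.* Join the trials of Sec. IV, so that $|d_n|\le R_n$ at all times. Put

$$Z_n=\frac{\ln R_n}{\ln\bar\delta}\in[0,1],\qquad \Delta=\frac{\ln a}{\ln(1/\bar\delta)}.$$

Let $\nu$ be any weak limit of steady-state distributions of $Z_n$ as $\delta\to0$.

Take a smooth function $\varphi$ whose derivative is supported in $[2\eta,1-2\eta]$. By Eq. (16), a reset can change $\varphi(Z_n)$ only if $\|x_n\|\le\delta^\eta$. By Eq. (27), this has probability $o(\Delta^2)$.

Apart from resets, the increments of $Z_n$ are $O(\Delta)$, and near the support of $\varphi'$ they equal $-\sigma_n\Delta+O(\delta^\eta)$. Also $q-p=\theta\Delta/2+o(\Delta)$. The increment of $\varphi(Z_n)$ has zero steady-state average, so Taylor expansion gives

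$$\int(\varphi''+\theta\varphi')\,d\nu=0.$$

Since $\varphi$ and $\eta$ are arbitrary, the restriction of $\nu$ to $(0,1)$ is a multiple of $e^{\theta z}dz$.

To exclude an atom at $0$, put $k=\lceil\eta/\Delta\rceil$. A trial is over once its walk reaches $+1$. By (i) and (ii), the walk reaches $+1$ or $-k$ within $2k$ steps on average, and it reaches $-k$ first with probability at most $C/k$. The mean time spent with $Z_n<\eta$ is therefore at most $2k+CG(k)/k\le Ck$.

By Eq. (22), the trial lasts at least $cL$ steps on average. Thus $\nu([0,\eta))\le C\eta$, and so $\nu([0,z])\le F(z)$. It follows that

$$\limsup P(|d|\ge\delta^z)\le F(z).$$

*Lower estimate.* We use a part of the noise that only the second system feels. The map $f_0\circ f_1$ is the identity, and $f_0\circ f_2$ is the rotation by $a-1$. Hence $(f_0\circ f_1)^v$ and $(f_0\circ f_2)^v$ are both the identity. For the primed maps, the first is still the identity, but the second is the rotation by $v\chi$. We call a block of $2v$ steps of either form a *switch*, with value $\zeta=0$ or $1$, respectively.

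Fix $0<\eta<z/3$ and $n\ge3L^3$. Put $k_-=\lceil(1-z+\eta)L\rceil$ and $k_+=\lfloor(z-3\eta)L\rfloor$. Let $E$ be the event that the walk, read backwards from time $n$, reaches $S_n-k_-$ before $S_n+k_+$, and first does so at a time $s\ge n-L^3$. By (i) and (iii),

$$P(E)=\frac{h(k_+)}{h(k_++k_-)}-o(1)\to\frac{F(z-3\eta)}{F(1-2\eta)}.$$

On $E$, consider the $\lfloor\sqrt L\rfloor$ blocks of length $2v$ just before time $s$. Each is independently a switch with probability bounded below, so the number $N$ of switches tends to infinity in probability. Let $t_i$ be their final times. Condition on everything except their values $\zeta_i$. These values are independent fair bits, and $x_n$ does not depend on them.

Call an assignment $\zeta$ *safe* if $\|x_t'\|>\delta^\eta$ for $n-2L^3\le t\le n$. By Eq. (27), the actual assignment is unsafe with probability $o(1)$. If some $\zeta$ is safe, then every other assignment $\tilde\zeta$ satisfies

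$$\tilde x_t'-x_t'=v\chi\sum_{t_i\le t}(\tilde\zeta_i-\zeta_i)\,(a')^{S_t-S_{t_i}}\tag{28}$$

at all times $t\le n$ that are not inside a switch. This follows by induction. Each step or switch propagates the identity modulo $1$. The right-hand side is bounded by

$$C\delta\sqrt L\,(a')^{k_++k_-+2v\sqrt L}=\delta^{2\eta-o(1)}<\delta^\eta,$$

so safety makes the identity exact.

At $t=n$, the coefficients in Eq. (28) have a common sign and modulus $\delta^{z-\eta+o(1)}>2\delta^z$. Therefore no two assignments with $|d_n|<\delta^z$ are comparable coordinate by coordinate. By Sperner's theorem, used as in Erdős's solution of the Littlewood–Offord problem [17], their fraction is at most

$$2^{-N}\binom{N}{\lfloor N/2\rfloor}\le N^{-1/2}.$$

Consequently $P(|d_n|\ge\delta^z)\ge P(E)-o(1)$, uniformly in $n\ge3L^3$. Letting $\delta\to0$ and then $\eta\to0$ completes the proof of (c).

## VIII. CONCLUSIONS

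We have shown that the synchronization error of the maps of Ref. [3] is of order $\kappa/(\delta^{-\kappa}-1)$ near the transition. This gives a power law below the transition, the inverse logarithm at it, and a linear onset above it. At the transition, the distance is spread evenly over about $\log_a(1/\delta)$ scales, and the error is dominated by the few largest ones.

The mismatch rounds the transition over a range $|p-1/2|\sim1/\ln(1/\delta)$. In this range the limiting distribution (6) is the same whether one perturbs the slopes or the contraction points.

Several questions remain open. We have not proved that $w/\Phi$ converges. Our upper bound does not extend to $\kappa=1$, so Eq. (7) is only a lower bound. Finally, the peak observed in case (B) of Ref. [3] lies at distances of order $\delta$, which Eq. (6) does not resolve.
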